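\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\mS}{\mathcal{S}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\proj}{\mathrm{proj}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{New near polygons from finite buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every power $q$ of $2$ we construct a point-transitive near decagon of order $(q,q^2+q)$ with automorphism group $\mathrm{P\Gamma U}_5(q)$. We also construct near polygons with three points per line for $\mathrm{U}_6(2)$ and ${}^2\mathrm{E}_6(2)$. The same construction produces the $\mathrm{G}_2(4)$ and $\mathrm{L}_3(4)$ near octagons without a computer. We then show that the list of examples is complete: with no assumption on automorphisms, we classify the near polygons that are fibred by thick lines over a finite irreducible Moufang building.
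\end{abstract}

\section{Introduction and overview}

A partial linear space is a \emph{near $2d$-gon} \cite{SY} if
\begin{enumerate}[(NP1)]
\item its collinearity graph is connected of diameter $d$;
\item every line contains a unique point nearest to any given point.
\end{enumerate}
It has \emph{order} $(s,t)$ if each line has $s+1$ points and each point is on $t+1$ lines. A \emph{quad} is a convex subspace which induces a nondegenerate generalized quadrangle.

Point-transitive near polygons with more than two points per line are scarce. Bishnoi and De Bruyn \cite{BDB1}, who name \cite{DB03} as the most recent infinite family, found two further ones: the $\mathrm{G}_2(4)$ near octagon and its subgeometry, the $\mathrm{L}_3(4)$ near octagon (see also \cite{BDB2}). Their construction starts from a suborbit diagram obtained by computer, and it leaves open whether these geometries are isolated. We show that they are two instances of a Lie-theoretic construction, and we determine all other instances. One of these is an infinite family with an elementary description.

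\begin{thm}\label{main:1}
Let $q$ be a power of $2$ and let $\beta$ be a nondegenerate Hermitian form on $\F_{q^2}^5$. Consider the ordered bases $(u,v)$ of totally isotropic $2$-spaces, and identify $(u,v)$ with $(au,bv+cu)$ for all $a,b\in\F_{q^2}^*$ and $c\in\F_{q^2}$ with $a/b\in\F_q$. Call two distinct classes adjacent if they have representatives
\[ (u,v)\text{ and }(v,u),\qquad\text{or}\qquad (u,v)\text{ and }(u,v')\text{ with }\beta(v,v')\in\F_q. \]
This is the collinearity graph of a near decagon $\mD(q)$ of order $(q,q^2+q)$ with $(q+1)(q^2+1)(q^3+1)(q^5+1)$ points. Every point lies in exactly two quads, one isomorphic to $W(q)$ and one to $Q(5,q)$. The full automorphism group is $\mathrm{P\Gamma U}_5(q)$, and it is transitive on the points.
\end{thm}

\begin{thm}\label{main:2}
\begin{enumerate}[$(1)$]
\item The group $\mathrm{U}_6(2)$ acts point-transitively on a near $14$-gon $\mathcal U$ of order $(2,8)$ with $93\,555$ points.
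\item The group ${}^2\mathrm{E}_6(2)$ acts point-transitively on a near $26$-gon $\mathcal E$ of order $(2,16)$ with $53\,033\,055\,075$ points.
\end{enumerate}
\end{thm}

All these geometries have the following structure. We say that a near polygon $\mS$ is \emph{fibred} over a near polygon $\mB$ if it has a line spread $S$ and a set $\mQ$ of quads such that every member of $\mQ$ is a union of lines of $S$, every line outside $S$ lies in exactly one member of $\mQ$, and $(S,\mQ)$, with containment as incidence, is isomorphic to $\mB$. The lines of $S$ are the \emph{fibres}. The trivial example is the direct product of $\mB$ and a line. This is the setting of De Bruyn's \emph{polygonal triples}. In \cite{DB21} he considers the problem of classifying them when $\mB$ is a given generalized polygon. He obtains several nonexistence results, and he shows that the two near octagons above are the only examples with $W(2)$-quads over $\mathrm H(4)^D$ and over the generalized hexagon of order $(4,1)$.

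We solve this problem for the near polygons that come from finite Moufang buildings. Let $G$ be a universal finite group of Lie type of rank at least $2$, and let $\Delta$ be its building, with set of nodes $I$. The buildings obtained in this way are all finite thick irreducible buildings of rank at least $3$ and all finite Moufang polygons \cite{Ti74,TW}. Call $J\subsetneq I$ \emph{admissible} if no bond with odd label joins $J$ to $I\setminus J$. Let $\Delta_J$ be the geometry whose points are the $J$-residues, and in which the residues meeting a panel of type $i\notin J$ form a line. This is a near polygon (Lemma \ref{lem:base}). The geometries $\Delta_J$ include the finite Moufang generalized $2d$-gons, the finite thick dual polar spaces of rank at least $3$ and, for $J=\emptyset$, the chamber systems. In Table \ref{tab}, a node $i$ is described by its rank one subgroup $X_i$.

\begin{table}[ht]
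\centering\small
\begin{tabular}{|c|l|l|l|l|}
\hline
 & $G$ & marked nodes & quads & near polygon\\
\hline\hline
1 & $\mathrm A_2(4)$ & both & $W(2)$ & $\mathrm L_3(4)$ octagon\\
2 & $\mathrm G_2(4)$ & the long root & $W(2)$ & $\mathrm G_2(4)$ octagon\\
3 & ${}^2\mathrm D_{n+1}(q)$, $n\ge2$ & $X_i\cong\SL_2(q^2)$ & $W(q)$ & $DQ(2n+2,q)$\\
4 & ${}^2\mathrm A_{2n}(q)$, $n\ge2$ & $X_i\cong\SU_3(q)$ & $Q(5,q)$ & $DH(2n+1,q^2)$\\
5 & ${}^2\mathrm A_4(q)$, $q$ even & both & $W(q)$, $Q(5,q)$ & $\mD(q)$\\
6 & ${}^2\mathrm A_5(2)$ & $X_i\cong\SL_2(4)$ & $W(2)$ & $\mathcal U$\\
7 & ${}^2\mathrm E_6(2)$ & $X_i\cong\SL_2(4)$ & $W(2)$ & $\mathcal E$\\
\hline
\end{tabular}
\caption{The nontrivial fibrations. In the last column, $J$ is the set of unmarked nodes. We regard ${}^2\mathrm A_3$ as ${}^2\mathrm D_3$.}\label{tab}
\end{table}

\begin{thm}\label{main:3}
Let $J$ be admissible and let $\mS$ be a near polygon fibred over $\Delta_J$, with at least three points in each fibre. Suppose that $\mS$ is not the direct product of $\Delta_J$ and a line. Then there is a row of Table \ref{tab} such that $G$ is the group of this row, the members of $\mQ$ that are not grids are those lying over panels of marked type, and $J$ is either empty or the set of unmarked nodes. Conversely, for each row and each such $J$ there is exactly one such near polygon, up to isomorphism.
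\end{thm}

\noindent\textbf{Remarks.}
\begin{enumerate}[(1)]
\item In particular, the only finite thick Moufang generalized $2d$-gons over which such an $\mS$ exists are $H(3,q^2)$, the dual of $H(4,q^2)$ and $\mathrm H(4)^D$.
\item To our knowledge the near polygons in rows 5, 6 and 7 are new. Those in the last column of rows 1--4 are known.
\item The construction uses Tits' lifts of the simple reflections \cite{Ti66}. The description of a spread by the projections between its lines is a standard device in the study of polygonal triples. The main step in the classification is that every root elation of $\Delta$ lifts to $\mS$, so that the symmetry comes for free.
\item We do not treat generalized polygons that are not Moufang. Nor do we settle the question in \cite{BDB1} whether there is a near polygon for $\mathrm{Suz}$.
\end{enumerate}

Section \ref{sec2} translates fibrations into systems of bijections between fibres and collects facts on buildings. Section \ref{sec3} contains the construction. Theorems \ref{main:1} and \ref{main:2} are proved in Section \ref{sec4}, and Theorem \ref{main:3} in Section \ref{sec5}.

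\section{Preliminaries}\label{sec2}

We refer to \cite{PT} for generalized quadrangles, to \cite{AB} for buildings and to \cite[Chapter 2]{GLS} for groups of Lie type. A near polygon is determined by its collinearity graph, since its lines are the maximal cliques.

\subsection{Connections}

A \emph{connection} on a finite near polygon $\mB$ consists of disjoint sets $F_c$ of a common size $s+1\ge3$, one for each point $c$, and bijections $\tau_{cd}:F_c\to F_d$, one for each ordered pair of points, with the following properties.
\begin{enumerate}[(C1)]
\item We have $\tau_{cc}=1$ and $\tau_{dc}=\tau_{cd}^{-1}$. If $d$ lies on a shortest path from $c$ to $e$, then $\tau_{ce}=\tau_{de}\tau_{cd}$.
\item Let $\ell$ be a line. Join distinct elements $x\in F_c$ and $y\in F_d$, where $c,d\in\ell$, if $c=d$ or $y=\tau_{cd}x$. The resulting graph is the collinearity graph of a generalized quadrangle $F_\ell$.
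\end{enumerate}
Note that the sets $F_c$, $c\in\ell$, form a spread of $F_\ell$.

\begin{lem}\label{lem:conn}
Given a connection on a near $2d$-gon $\mB$, the union of the quadrangles $F_\ell$ is a near $(2d+2)$-gon fibred over $\mB$. Every near polygon fibred over $\mB$ with fibres of size at least $3$ arises in this way.
\end{lem}
\begin{proof}
For $x\in F_c$ and $y\in F_e$, put $D(x,y)=\dist(c,e)$ if $y=\tau_{ce}x$, and $D(x,y)=\dist(c,e)+1$ otherwise. There is a path of length $D(x,y)$ from $x$ to $y$. Let $\ell$ be a line of $\mB$ and let $b$ be its point nearest to $c$. By (C1),
\[ D(x,y)=\dist(c,b)+\dist_{F_\ell}(\tau_{cb}x,y)\qquad\text{for all }y\in F_\ell. \]
Hence $D(x,\cdot)$ changes by at most $1$ along an edge, so $D$ is the distance. The formula also shows that (NP2) holds and that $F_\ell$ is convex.

Conversely, let $\mS$ be fibred over $\mB$, with fibres $F_c$. Collinearity defines a bijection between any two fibres in a member of $\mQ$, and there are no other edges between distinct fibres. Let $x\in F_c$. Every point of $F_e$ has distance at least $\dist(c,e)$ from $x$, and every shortest path from $c$ to $e$ lifts to a path of the same length from $x$ to $F_e$. By (NP2) all these lifts end in the same point, which we call $\tau_{ce}x$. Properties (C1) and (C2) follow.
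\end{proof}

For distinct points $c,d,e$ of a line of $\mB$, we call the permutation $H_{cde}=\tau_{ec}\tau_{de}\tau_{cd}$ of $F_c$ a \emph{holonomy}.

\begin{lem}\label{lem:hol}
Let $c,d$ be distinct points of a line $\ell$ of $\mB$, and let $x\in F_c$.
\begin{enumerate}[$(1)$]
\item $F_\ell$ is a grid if and only if all holonomies on $\ell$ are trivial.
\item If $F_\ell$ is not a grid, it has an order $(s,t)$ with $t\ge2$ and $st=|\ell|-1$. As $e$ runs through $\ell\setminus\{c,d\}$, the point $H_{cde}x$ equals $x$ exactly $s-1$ times, and it equals each other point of $F_c$ exactly $t-1$ times.
\item If every $F_\ell$ is a grid, the near polygon is the direct product of $\mB$ and a line.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because a spread of a grid is one of its two parallel classes. A quadrangle which has a line of size $s+1\ge3$ and is not a grid has an order $(s,t)$ with $t\ge2$, and its spreads have $st+1$ lines. Put $x'=\tau_{cd}x$. The points $e$ with $H_{cde}x=y$ correspond to the common neighbours of $x'$ and $y$ outside $F_c\cup F_d$. There are $s-1$ of these if $y=x$, and $t-1$ otherwise. In the situation of (3), it follows from (1) and (C1) that $\tau_{ce}=\tau_{de}\tau_{cd}$ for all $c$ and all collinear $d,e$. So the maps $\tau_{cd}$, with $c$ fixed, identify the near polygon with $\mB\times F_c$.
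\end{proof}

\subsection{Buildings}

Let $W=\langle s_i:i\in I\rangle$ be the Weyl group of $\Delta$, $w_0$ its longest element and $\delta$ the Weyl distance. For admissible $J$, let $\ell_J(w)$ be the number of letters $s_i$ with $i\notin J$ in a reduced word for $w$. Braid moves preserve this number, so it is well defined.

\begin{lem}\label{lem:base}
The geometry $\Delta_J$ is a near polygon of diameter $\ell_J(w_0)$. The connections on $\Delta_J$ correspond to those connections on $\Delta_\emptyset$ which have grids over all panels with type in $J$.
\end{lem}
\begin{proof}
Multiplying $w$ on either side by $s_j$, $j\in J$, does not change $\ell_J(w)$. So $\ell_J(\delta(c,d))$ depends only on the $J$-residues of the chambers $c$ and $d$. On a panel $\Pi$ of type $i\notin J$, the function $\ell_J(\delta(c,\cdot))$ takes its minimum at $\proj_\Pi(c)$ and is one larger elsewhere. Moreover, a minimal gallery from $c$ to $d$ gives a path of length $\ell_J(\delta(c,d))$ in $\Delta_J$. Hence this number is the distance, and (NP2) holds. By (NP2), two lines with two common points coincide.

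Minimal galleries project to shortest paths, so a connection on $\Delta_J$ pulls back to one on $\Delta_\emptyset$, with grids over the panels with type in $J$. Conversely, take a connection on $\Delta_\emptyset$ with this property. If $d$ and $e$ lie in a panel with type in $J$, then $\tau_{ce}=\tau_{de}\tau_{cd}$ for every chamber $c$, by (C1) and Lemma \ref{lem:hol}(1). So $\tau$ identifies the fibres over a $J$-residue consistently and descends to $\Delta_J$. Property (C2) is inherited. It suffices to check (C1) when the last two points are collinear. There it follows from (C1) for $\Delta_\emptyset$, applied to the projection on a panel defining their line.
\end{proof}

Let $p$ be the defining characteristic of $G$, and let $B=UT$ and $N$ be as usual, so that the chambers are the cosets $gB$. For a chamber $c=gB$ put $U_c=gUg^{-1}$. If $\Sigma$ is an apartment containing $c$, then $U_c$ is generated by the root groups $U_\alpha$ with $c\in\alpha\subset\Sigma$. A panel is \emph{interior} to the root $\alpha$ if it has two chambers in $\alpha$. The group $U_\alpha$ fixes every chamber of every interior panel.

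The rank one subgroup $X_i=\langle U_i,U_{-i}\rangle$ is $\SL_2(Q)$, $\SU_3(Q)$ or $\mathrm{Sz}(Q)$ for some power $Q$ of $p$. The group $T$ is the direct product of the cyclic groups $T_i=T\cap X_i$. We write the elements of $T_i$ as $h_i(a)$, where $a\in\F_{Q^2}^*$ for $\SU_3(Q)$ and $a\in\F_Q^*$ otherwise. In the linear and unitary cases, $h_i(a)$ multiplies the first vector of the standard basis by $a$. The standard representatives $n_i\in N\cap X_i$ of the $s_i$ satisfy the braid relations \cite{Ti66}; in a twisted group they are products of the representatives for the ambient algebraic group.

For $h\in T$ we have $h^{n_i}\in hT_i$, and even $h^{n_i}\in h\,h_i(\F_Q^*)$ if $X_i\cong\SU_3(Q)$. If $X_i\cong\SL_2(Q)$, then
\begin{equation}\label{eq:refl}
h^{n_i}=h\,h_i(\alpha_i(h))^{-1},
\end{equation}
where $\alpha_i:T\to\F_Q^*$ is the root. Here $\alpha_i(h_i(a))=a^2$, and $\alpha_i(T_j)=1$ if $j\neq i$ is not adjacent to $i$. If $j$ is adjacent to $i$ and $G$ is not of type ${}^2\mathrm F_4$, then, with suitable identifications of the fields, one of the following holds.
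\begin{enumerate}[(R1)]
\item $X_j\cong\SL_2(Q)$ and $\alpha_i(h_j(a))=a^{-k}$, where $-k\in\{-1,-2,-3\}$ is the Cartan integer.
\item $G$ is ${}^2\mathrm A_{2n-1}(q)$, ${}^2\mathrm D_{n+1}(q)$, ${}^2\mathrm E_6(q)$ (with $Q=q^2$) or ${}^3\mathrm D_4(q)$ (with $Q=q^3$), $X_j\cong\SL_2(q)$, and $\alpha_i(T_j)=\F_q^*$.
\item The nodes are as in (R2) with their roles reversed. Then $\alpha_i(h_j(a))$ is the inverse of the norm of $a$, and $\alpha_i(T_j)=\F_Q^*$.
\item $G$ is ${}^2\mathrm A_{2n}(q)$, $Q=q^2$, $X_j\cong\SU_3(q)$ and $\alpha_i(h_j(a))=a^{-1}$.
\end{enumerate}

\section{Construction of the near polygons}\label{sec3}

Fix a row of Table \ref{tab}, and put $q=2$ in rows 1, 2, 6 and 7. Let $A=\F_{q^2}^*/\F_q^*$, a cyclic group of order $q+1$. We define a homomorphism $\lambda:T\to A$ through the maps $\lambda_i(a)=\lambda(h_i(a))$. Put $\lambda_i=1$ if $i$ is unmarked, and $\lambda_i(a)=a\F_q^*$ if $i$ is marked, with one exception: in row 5 we put $\lambda_1(a)=a^{-2}\F_q^*$, where $1$ is the node with $X_1\cong\SL_2(q^2)$. Since $q$ is even in that row, $\lambda_i$ is surjective with kernel $\F_q^*$ for every marked $i$. Put $T_0=\ker\lambda$ and $B_0=UT_0$.

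\begin{lem}\label{lem:m}
The group $T_0$ is normal in $N$. There are elements $m_i\in n_iT_i$ with $m_i^2\in T_0$ which satisfy the braid relations modulo $T_0$ and have the following property: if $X_i\cong\SU_3(q)$, with Hermitian form $\beta$ and first basis vector $e$, then $\beta(e,m_ie)$ has trace $0$ over $\F_q$.
\end{lem}
\begin{proof}
If $i$ is unmarked or $X_i\cong\SU_3(q)$, then $\lambda(h^{n_i})=\lambda(h)$ for all $h\in T$. For a marked node with $X_i\cong\SL_2(q^2)$ we claim that $\lambda(h^{n_i})=\lambda(h)^{-1}$. By \eqref{eq:refl}, this means that
\begin{equation}\label{eq:key}
\lambda_i(\alpha_i(h))=\lambda(h)^2\qquad\text{for all }h\in T.
\end{equation}
The equation holds on $T_i$. Consider $h=h_j(a)$ with $j\neq i$. In rows 1, 6 and 7, either $T_j=1$, or $j$ is the other marked node and the equation reads $a^{-1}=a^2$ in $\F_4^*$. In row 2 it reads $a^{-3}=1$ in $\F_4^*$. In row 3 both sides are trivial by (R2). In row 5 it reads $\lambda_1(a^{-1})=\lambda_2(a)^2$, which is true. So $T_0$ is normal in $N$.

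Outside rows 4 and 5, take $m_i=n_i$; then $m_i^2=h_i(-1)\in T_0$. In row 5, choose a basis $e_1,e_2,e_0,f_2,f_1$ in which $\beta$ is given by the antidiagonal matrix with entries $1$. Let $m_1$ and $m_2$ be the permutation matrices $(e_1\,e_2)(f_1\,f_2)$ and $(e_2\,f_2)$. As $q$ is even, they have all the required properties. In row 4, take $m_j=n_j$ at the unmarked nodes. At the marked node $i$, choose $m_i\in n_iT_i$ satisfying the trace condition; then $m_i^2=h_i(-1)$. In this row $T/T_0$ is central in $N/T_0$, and $m_i$ occurs equally often on the two sides of each braid relation. So the braid relations persist modulo $T_0$.
\end{proof}

For $w\in W$ with reduced word $s_{i_1}\cdots s_{i_k}$, put $m_w=m_{i_1}\cdots m_{i_k}$. This is well defined modulo $T_0$. For a chamber $c$, let $F_c$ be the set of the $q+1$ cosets $gB_0$ contained in $c$. Given $x\in F_c$ and a chamber $d$ with $\delta(c,d)=w$, choose $g\in G$ with $x=gB_0$ and $d=gm_wB$. This is possible because $U$ is transitive on the chambers at Weyl distance $w$ from $B$. Put
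\[ \tau_{cd}(x)=gm_wB_0. \]

\begin{prop}\label{prop:exist}
This defines a $G$-invariant connection on $\Delta_\emptyset$. The quadrangle over a panel of type $i$ is a grid if $i$ is unmarked. If $i$ is marked, it is $W(q)$ or $Q(5,q)$, according as $X_i\cong\SL_2(q^2)$ or $X_i\cong\SU_3(q)$.
\end{prop}
\begin{proof}
Two choices of $g$ differ by an element $b$ of
\[ B_0\cap m_wBm_w^{-1}=(U\cap m_wUm_w^{-1})T_0. \]
Since $T_0$ is normal in $N$, we have $m_w^{-1}bm_w\in B_0$. So $\tau_{cd}$ is well defined. From $m_{w^{-1}}\equiv m_w^{-1}$ modulo $T_0$ we get $\tau_{dc}=\tau_{cd}^{-1}$. A chamber on a minimal gallery from $gB$ to $gm_wB$ has the form $gm_vB$, where $w=vv'$ and the lengths add up. Then $m_w\equiv m_vm_{v'}$, which gives (C1).

By transitivity, it suffices to check (C2) for the panel $\Pi$ of type $i$ containing $B$. The group $X_i$ is $2$-transitive on $\Pi$, and $X_i\cap B=U_iT_i$.

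If $i$ is unmarked, then $U_iT_i\le B_0$. So the $X_i$-orbit of any $hB_0$, $h\in T$, meets each fibre over $\Pi$ exactly once. It contains $hm_iB_0\in m_ihT_iB_0$, so it is preserved by the maps $\tau_{cd}$ with $c,d\in\Pi$. Hence we obtain a grid.

If $i$ is marked, then $X_i$ is transitive on the union of the fibres over $\Pi$, with stabilizer $U_ih_i(\F_q^*)$. The edges between distinct fibres form the $X_i$-orbit of $\{B_0,m_iB_0\}$. Let $e$ be the first basis vector of the natural module of $X_i$, and identify $gB_0$ with $\F_q^*ge$ for $g\in X_i$.

For $X_i\cong\SL_2(q^2)$, the points become the nonzero vectors of $\F_{q^2}^2$ modulo $\F_q^*$. Two of them, $v$ and $v'$, are joined exactly when $\det(v,v')\in\F_q\det(e,m_ie)$; the value $0$ corresponds to a common fibre. Taking the determinant modulo this $\F_q$-subspace gives a nondegenerate alternating form on a $4$-dimensional $\F_q$-space. So we obtain $W(q)$.

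For $X_i\cong\SU_3(q)$, the points become the nonzero isotropic vectors modulo $\F_q^*$. These are the points of the elliptic quadric $\beta(v,v)=0$ in $\mathrm{PG}(5,q)$. By Witt's theorem and the choice of $m_i$, two of them are joined exactly when $\beta(v,v')$ has trace $0$. So we obtain $Q(5,q)$.
\end{proof}

In every row the set of unmarked nodes is admissible. Let $J$ be this set or the empty set. By Lemmas \ref{lem:conn} and \ref{lem:base}, we obtain a near polygon of diameter $\ell_J(w_0)+1$ which is fibred over $\Delta_J$, and $G$ is transitive on its points. This proves the existence part of Theorem \ref{main:3}.

\section{Properties of the new near polygons}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main:1}]
Consider row 5, with the basis used in Lemma \ref{lem:m}. An element of $T$ which multiplies $e_1$ by $a$ and $e_2$ by $b$ is mapped by $\lambda$ to $(b/a)\F_q^*$. So $B_0$ is the stabilizer in $\SU_5(q)$ of the class of $(e_1,e_2)$. By Witt's theorem, $G/B_0$ is the set of all classes. The elements $m_1$ and $m_2$ send $(e_1,e_2)$ to $(e_2,e_1)$ and $(e_1,f_2)$. Hence the edges between distinct fibres are given by $(u,v),(v,u)$ and by $(u,v),(u,v')$ with $\beta(v,v')\in\F_q^*$. If $\beta(v,v')=0$, then $v'\in\langle u,v\rangle$ and the two classes lie in the same fibre. So the graph in the theorem is the one constructed in Section \ref{sec3}.

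The base $\Delta_\emptyset$ is the flag geometry of $H(4,q^2)$. It has diameter $4$ and $(q^2+1)(q^3+1)(q^5+1)$ points. A point of $\mD(q)$ lies on its fibre, on $q$ further lines of a $W(q)$-quad and on $q^2$ further lines of a $Q(5,q)$-quad. The base contains no quadrangles, so there are no other quads.

The description in the theorem shows that $\mathrm{P\Gamma U}_5(q)$ acts faithfully on $\mD(q)$. Any automorphism permutes the fibres, since these are the lines lying in two quads. It therefore induces an automorphism of $H(4,q^2)$. Suppose that it induces the identity. Then it commutes with all holonomies, so it fixes the unique fixed point of any holonomy that has just one. In the model of $W(q)$ above, the holonomies act on a fibre as the maps $x\mapsto ax^{-1}$ of $A$, and all $a\in A$ occur by Lemma \ref{lem:hol}(2). As $|A|$ is odd, every point of the fibre is the unique fixed point of one of these maps. So the automorphism is trivial. Since $\mathrm{Aut}\,H(4,q^2)=\mathrm{P\Gamma U}_5(q)$, we are done.
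\end{proof}

\begin{proof}[Proof of Theorem \ref{main:2}]
Take rows 6 and 7, with $J$ the set of unmarked nodes. A central element $z$ of $G$ has $\lambda(z)^2=1$ by \eqref{eq:key}. Hence it lies in $B_0$ and acts trivially.

The two buildings have $93\,555$ and $371\,231\,385\,525$ chambers, and their $J$-residues have $3$ and $21$ chambers. Fibres have three points, which gives the numbers of points. The number $\ell_J(w_0)$ counts the reflections conjugate to some $s_i$ with $i$ marked, so it is $6$ and $12$ respectively.

The neighbours of a point of $\Delta_J$ are counted by the chambers at Weyl distance $w$ from a fixed chamber, where $w$ is shortest in $wW_J$ and $\ell_J(w)=1$. In row 6, with $J=\{3\}$, these elements are $s_1,s_2,s_3s_2$, giving $4+4+8=16$ neighbours. In row 7, with $J=\{1,2\}$, they are $s_4,s_3,s_2s_3,s_1s_2s_3$, giving $4+4+8+16=32$ neighbours. Lines of $\Delta_J$ have five points, so each point of $\Delta_J$ is on $4$, respectively $8$, lines. Each of these contributes two lines besides the fibre, for a total of $9$, respectively $17$.
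\end{proof}

The entries in the last column of rows 1--4 follow from the uniqueness statement in Theorem \ref{main:3}. Indeed, by \cite{BDB1} the two near octagons are fibred, with $W(2)$-quads, over the flag geometry of $\mathrm{PG}(2,4)$ and over $\mathrm H(4)^D$. Intersection with a suitable hyperplane fibres $DQ(2n+2,q)$ over $DQ^-(2n+1,q)$, and $DH(2n+1,q^2)$ over $DH(2n,q^2)$.

\section{The classification}\label{sec5}

Let $\mS$ be as in Theorem \ref{main:3}. By Lemmas \ref{lem:conn}, \ref{lem:hol} and \ref{lem:base}, it is described by a connection $(F_c,\tau_{cd})$ on $\Delta_\emptyset$ in which at least one quadrangle is not a grid. An \emph{automorphism} of the connection is a permutation of $\bigcup_cF_c$ which covers an automorphism of $\Delta$ and is compatible with the maps $\tau_{cd}$. By (C1), it suffices to check compatibility for adjacent chambers. An automorphism is determined by its action on $\Delta$ and on one fibre.

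\subsection{Lifting the group}

For a chamber $c$ and $u\in U_c$, define a permutation $\hat u_c$ of $\bigcup_dF_d$ by
\[ \hat u_c(x)=\tau_{c,ud}\,\tau_{dc}(x)\qquad(x\in F_d). \]
This is an action of $U_c$ which is trivial on $F_c$. We say that $\hat u_c$ \emph{respects} a pair $\{d,e\}$ of adjacent chambers if $\hat u_c\tau_{de}=\tau_{ud,ue}\hat u_c$ on $F_d$. It respects a panel if it respects all pairs in it.

\begin{lem}\label{lem:lift}
Every $\hat u_c$ is an automorphism of the connection.
\end{lem}
\begin{proof}
\emph{Step 1.} If $d,e$ lie in a panel $R$ and $d=\proj_R(c)$, then $\hat u_c$ respects $\{d,e\}$. Indeed, $\tau_{ce}=\tau_{de}\tau_{cd}$ and $\tau_{c,ue}=\tau_{ud,ue}\tau_{c,ud}$ by (C1).

\emph{Step 2.} Let $u\in U_\alpha$, and let $\Pi$ be a panel interior to $\alpha$. For any chamber $d$, the chambers $d$ and $ud$ have the same projection $b$ on $\Pi$. For $c\in\Pi$ we get $\tau_{c,ud}\tau_{dc}=\tau_{b,ud}\tau_{db}$, which does not depend on $c$. As $\alpha$ is connected, this map is the same for all chambers $c$ in panels interior to $\alpha$. Call the resulting permutation $\hat u$. By Step 1, $\hat u$ respects every panel $R$ such that $\proj_R(\Pi)=R$ for some interior panel $\Pi$. In particular it respects every panel which is equal to an interior panel, or opposite to one in some residue.

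\emph{Step 3.} Let $u\in U_\alpha$ and let $\Sigma\supset\alpha$ be an apartment. We show that $\hat u$ respects every panel $R$ that meets $\Sigma$. If $R$ is not on the wall of $\alpha$, then $R$ or its opposite in $\Sigma$ is interior to $\alpha$, and Step 2 applies.

So let $R$ be on the wall. Since $\Delta$ is irreducible of rank at least $2$, $R$ lies in a rank $2$ residue which is a thick generalized $m$-gon with $m\ge3$. View this residue as a graph with the panels as vertices and the chambers as edges. The root $\alpha$ meets it in a path $x_0=R,x_1,\dots,x_m$, and $x_1,\dots,x_{m-1}$ are interior to $\alpha$. Let $d,e\in R$ be distinct. If one of them is the edge $x_0x_1$, then Step 1 applies. Otherwise, choose a vertex $y$ at distance $m-1$ from $x_1$ along a path that avoids $x_0$ and $x_2$. Then $y$ is opposite to both $x_0$ and $x_2$.

The paths of length $m$ from $x_0$ to $y$ that start with $d$ and with $e$ form a $2m$-cycle. A vertex of this cycle at distance $k$ from $x_0$, where $0<k<m$, is opposite to $x_{m-k}$. So by Step 2, $\hat u$ respects every vertex of the cycle other than $x_0$. The cycle is a closed gallery made up of two minimal galleries with the same ends. By (C1), the composition of the maps $\tau$ around it is the identity, and the same holds for its image under $u$. Since $\hat u$ respects $2m-1$ of its $2m$ steps, it also respects the remaining step $\{d,e\}$.

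\emph{Step 4.} Let $u\in U_c$ and let $R$ be any panel. Choose an apartment $\Sigma$ that contains $c$ and meets $R$. Write $u=u_1\cdots u_k$ with $u_j\in U_{\gamma_j}$, for roots $\gamma_j$ with $c\in\gamma_j\subset\Sigma$. Put $v_0=1$ and $v_j=u_1\cdots u_j$. Then $v_j=(v_{j-1}u_jv_{j-1}^{-1})v_{j-1}$. The first factor lies in the root group of the root $v_{j-1}\gamma_j$, which contains $c$ and lies in the apartment $v_{j-1}\Sigma$. By Step 3, its lift respects $v_{j-1}R$. By induction on $j$, the lift of $v_j$ respects $R$.
\end{proof}

\begin{lem}\label{lem:group}
The group $G$ acts on the connection, inducing its usual action on $\Delta$, in such a way that $U_c$ is trivial on $F_c$ for every chamber $c$.
\end{lem}
\begin{proof}
Let $\hat G$ be the group generated by all $\hat u_c$. It maps onto $\bar G=G/Z(G)$; let $K$ be the kernel. For $k\in K$, the automorphism $k\hat u_ck^{-1}$ covers $u$ and is trivial on $F_c$, so it equals $\hat u_c$. Hence $K$ is central.

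Let $c$ lie in a panel whose quadrangle is not a grid, and has order $(s,t)$, say. The group $K$ commutes with the holonomies of $F_c$. By Lemma \ref{lem:hol}(2), an element of $K$ with a fixed point in $F_c$ is therefore trivial. So $|K|$ divides $s+1$. Since $st$ is a power of $p$ and $s\ge2$, the order of $K$ is prime to $p$. As $\hat G$ is generated by $p$-elements, $\hat G/\hat G'$ is a $p$-group, and so $K\le\hat G'$.

If $\bar G$ is simple, then $\hat G$ is a perfect central extension of $\bar G$ by a $p'$-group. The $p'$-part of the Schur multiplier of $\bar G$ is $Z(G)$, and $G$ is the corresponding cover \cite[Section 6.1]{GLS}. So $\hat G$ is a quotient of $G$, compatibly with the maps to $\bar G$. The remaining groups are $\mathrm B_2(2)$, $\mathrm G_2(2)$ and ${}^2\mathrm F_4(2)$. The first two do not occur, as their panels have three chambers whereas $st\ge4$. In the last case $K=1$, because the Tits group has index $2$ in $G$ and trivial Schur multiplier.

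Finally, the image of $U_c$ in $\hat G$ is the unique Sylow $p$-subgroup of $K\times\{\hat u_c:u\in U_c\}$. So it is trivial on $F_c$.
\end{proof}

\subsection{The quads}

By Lemma \ref{lem:group}, the quadrangles over all panels of one type $i$ are isomorphic. We call the node $i$ \emph{thick} if they are not grids. There is at least one thick node, and $J$ contains none. Let $c=B$ and $F=F_c$. Then $U$ is trivial on $F$, and $T$ acts on $F$. Let $\lambda:T\to A$ be the map onto the induced permutation group, and put $\lambda_i(a)=\lambda(h_i(a))$. Define a permutation $\gamma_i$ of $F$ by
\[ \tau_{c,n_ic}(x)=n_i\gamma_i(x). \]

\begin{lem}\label{lem:local}
The group $A$ is cyclic and regular on $F$. For each node $i$, one of the following holds.
\begin{enumerate}[$(1)$]
\item The node $i$ is not thick, $\lambda_i=1$ and $\gamma_i=1$.
\item The node $i$ is thick, $X_i\cong\SL_2(s^2)$, $\lambda_i$ is surjective with kernel $\F_s^*$, and \eqref{eq:key} holds.
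\item The node $i$ is thick, $X_i\cong\SU_3(s)$, $\lambda_i$ is surjective with kernel $\F_s^*$, and $\gamma_i$ is an element of $A$ determined by $\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $n=n_i$ and $\gamma=\gamma_i$. Since $h\in T$ fixes $c$ and $nc$, we have
\begin{equation}\label{eq:comm}
\gamma h=h^n\gamma\quad\text{on }F.
\end{equation}
Put $d=nc$. The other chambers of the panel through $c$ and $d$ are $e=unc$, with $1\neq u\in U_i$. Write $n^{-1}un=u'n\,h(u)u''$ with $u',u''\in U_i$ and $h(u)\in T_i$. Since $U_i$ is trivial on $F$, we get for $y,z\in F$
\[ \tau_{de}(ny)=nu'n\gamma(y),\qquad \tau_{ce}(z)=un\gamma(z)=nu'n\,h(u)\gamma(z). \]
Taking $y=\gamma(x)$ gives $H_{cde}=\gamma^{-1}h(u)^{-1}\gamma^2$. Thus
\begin{equation}\label{eq:hol}
\gamma H_{cde}\gamma^{-1}=h(u)^{-1}\gamma.
\end{equation}

We need the distribution of $h(u)$ in $T_i$. For $\SL_2(Q)$, each element of $T_i$ occurs once. For $\mathrm{Sz}(Q)$, all elements occur equally often, since conjugating $u$ by $h\in T_i$ multiplies $h(u)$ by $h^{\pm2}$ and $|T_i|$ is odd. For $\SU_3(Q)$, the element $u$ is a triangular matrix with parameters $(a,b)$ satisfying $a^{Q+1}+b+b^Q=0$. Comparing corner entries gives $h(u)=h_i(\kappa b)$ for a constant $\kappa$. Hence $h_i(b')$ occurs once if $b'$ lies in a certain coset $Z$ of $\F_Q^*$, and $Q+1$ times otherwise. In all cases every element of $T_i$ occurs.

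If $i$ is not thick, then \eqref{eq:hol} shows that every element of $T_i$ acts as $\gamma$. This gives (1).

Let $i$ be thick, with quadrangles of order $(s,t)$. By \eqref{eq:hol} and Lemma \ref{lem:hol}(2), $T_i$ is transitive on $F$. As $T$ is abelian and $T_i$ is cyclic, $A=\lambda(T_i)$ is cyclic and regular, of order $s+1$. Moreover, $\lambda(h(u))$ takes one value $s-1$ times and each of the other $s$ values $t-1$ times.

For $\SL_2(Q)$ and $\mathrm{Sz}(Q)$ it follows that $s=t$. For $\mathrm{Sz}(Q)$ this gives $s=Q$, which is impossible because $s+1$ divides $Q-1$. For $\SL_2(Q)$ it gives $Q=s^2$. By \eqref{eq:comm}, $n$ normalizes $\ker\lambda$. It inverts $T_i$, hence it inverts $A$, and this is \eqref{eq:key}. So (2) holds.

For $\SU_3(Q)$ we have $st=Q^3$. The set $\lambda_i(Z)$ is a coset of a subgroup of $A$, of order $r$ say. Its elements occur equally often as values of $\lambda(h(u))$. The other elements of $A$ also occur equally often, and $Q(Q-1)/r$ times more often than those of $\lambda_i(Z)$. If $r=s+1$, then $s=t=Q^{3/2}$ while $s+1$ divides $Q-1$, which is absurd. If $1<r<s+1$, then two different frequencies each occur at least twice, which is also impossible. So $r=1$ and $t-s=Q(Q-1)$, whence $s=Q$. The value taken $s-1$ times is the unique element of $\lambda_i(Z)$. By Lemma \ref{lem:hol}(2), the corresponding holonomies fix every point of $F$. By \eqref{eq:hol}, $\gamma$ is this element of $A$. So (3) holds.
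\end{proof}

\subsection{The thick nodes}

\begin{lem}\label{lem:rows}
The group $G$ and its set of thick nodes are given by a row of Table \ref{tab}, and this row determines $\ker\lambda$.
\end{lem}
\begin{proof}
If no node is as in Lemma \ref{lem:local}(2), we are in row 4. So let $i$ be such a node. Then $G$ is not of type ${}^2\mathrm F_4$, as $s^2$ is not an odd power of $2$. We evaluate \eqref{eq:key} on $T_j$ for $j\neq i$, recalling that $|A|=s+1\ge3$.
\begin{enumerate}[(a)]
\item If $j$ is not adjacent to $i$, then $\lambda_j^2=1$. So $j$ is not thick.
\item If $j$ is adjacent to $i$ and not thick, then $\alpha_i(T_j)\le\F_s^*$. In case (R1) this means that $s+1$ divides $k$, so $G=\mathrm G_2(4)$ and $i$ is the long root. Cases (R3) and (R4) are impossible. In case (R2) the group ${}^3\mathrm D_4(q)$ is impossible, since $\F_q\not\subseteq\F_s$ when $s^2=q^3$. The other three groups in (R2) remain, with $s=q$.
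\item If $j$ is adjacent to $i$, thick and of type $\SL_2$, then both nodes have field $\F_{s^2}$ and (R1) applies. Interchanging $i$ and $j$ if necessary, we get $\lambda_i^{-1}=\lambda_j^2$ and $\lambda_j^{-k}=\lambda_i^2$ with $k\in\{1,2,3\}$. So $s+1$ divides $4-k$. Hence $s=2$, the bond is simple and $\lambda_i=\lambda_j$.
\item If $j$ is adjacent to $i$, thick and of type $\SU_3$, then $\lambda_i^{-1}=\lambda_j^2$ by (R4). Since $\lambda_i$ is surjective, $s+1$ is odd.
\end{enumerate}
The diagram has no triangles and at most one node of type $\SU_3$. So by (a) there are at most two thick nodes, and if there are two, they are adjacent.

If $i$ is the only thick node, all its neighbours are as in (b). This gives row 2 or row 3. In case (c), all further neighbours of $i$ and $j$ are as in (b). Either there are none, which is row 1, or $G$ is one of the twisted groups in (b) with $q=2$ and with exactly two nodes of type $\SL_2(4)$, which is row 6 or row 7. In case (d), $G={}^2\mathrm A_{2n}(s)$, and (b) shows that $i$ has no further neighbour. So $n=2$ and we are in row 5.

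Each $\lambda_i$ with $i$ thick is determined up to an automorphism of $A$. When there are two thick nodes, (c) and (d) express one of the two maps in terms of the other. So $\ker\lambda$ is determined.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:3}]
Existence was proved in Section \ref{sec3}, and Lemma \ref{lem:rows} gives the row. The set $J$ is admissible and consists of unmarked nodes. In each row the unmarked nodes, if there are any, are connected by simple bonds. So $J$ is empty or contains all of them.

It remains to prove uniqueness. By Lemmas \ref{lem:local} and \ref{lem:rows}, the $G$-set $\bigcup_cF_c$ is $G/B_0$, with $B_0$ as in Section \ref{sec3}. The group $G$ is transitive on the pairs consisting of a point of a fibre $F_c$ and a chamber $i$-adjacent to $c$. So the connection is determined by the points $\tau_{B,n_iB}(B_0)$, $i\in I$. At nodes as in Lemma \ref{lem:local}(1) or (3), this point is determined by $\lambda$. At a node as in Lemma \ref{lem:local}(2), it has the form $n_ih_i(a_i)B_0$.

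The simple roots can be given arbitrary values on the torus of the adjoint group. Hence there is a diagonal automorphism $\varphi$ of $G$ which centralizes $T$, normalizes $U$, and sends $n_ih_i(a_i)$ to the element $m_i$ of Lemma \ref{lem:m} for all nodes of the latter kind. The map $gB_0\mapsto\varphi(g)B_0$ covers a type-preserving automorphism of $\Delta$. It carries our connection to a $G$-invariant connection on $G/B_0$ with the same thick nodes. This agrees with the connection of Section \ref{sec3} at the nodes of the latter kind by the choice of $\varphi$, and at the other nodes by Lemma \ref{lem:local}. So the two near polygons are isomorphic.
\end{proof}

\end{document}
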